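\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ne}{\mathcal{N}_{\emptyset}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\sc Step #1}. #2\par\noindent}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}

\title[Hawkes Processes with a Measurable Activation Function]{Stationary Hawkes Processes\\ with a Measurable Activation Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

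\begin{abstract}
Robert and Vignoud proved that a stationary Hawkes process exists when the activation function $\Phi$ is continuous with a subcritical growth rate, and the memory function $h$ is continuous and non-increasing. They left uniqueness open. We show that the continuity of $\Phi$ can be dropped: measurability is enough for every integrable $h$, of any sign, which has a non-zero derivative on a set of infinite measure. When $h$ is smooth and log-convex, the growth condition only needs to hold for local averages of $\Phi$.

We then prove uniqueness, again with no regularity or monotonicity of $\Phi$, for a class of decreasing memory functions that contains the sums of exponentials and the power laws with exponent larger than $3/2$. The proof couples the values of the potential at which two processes jump, instead of their jump times.

An assumption on the shape of $h$ is needed in each of these results. In particular, there is a smooth non-increasing $h$, decaying faster than any exponential, for which a bounded measurable $\Phi$ has no stationary process and a bounded continuous $\Phi$ has at least two. The hypotheses of Robert and Vignoud therefore do not imply uniqueness.
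\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A point process $\cN$ on $\R$ is a Hawkes process if its stochastic intensity at time $t$ is $\Phi(X_t)$, where
\begin{equation}\label{Pot}
X_t=X_t(\cN)=\int_{(-\infty,t)}h(t-u)\,\cN(\diff u).
\end{equation}
We call $X_t$ the \emph{potential}. This paper deals with the existence and uniqueness of a stationary process of this type when nothing is known about the local behavior of $\Phi$.

\subsection*{Assumptions on the Parameters}
The following conditions are in force throughout.
\begin{enumerate}
\item The \emph{memory function} $h:\R_+\to\R$ is Borel and integrable. With $h^+=\max(h,0)$, we set
\[
\alpha=\int_0^{+\infty}h^+(u)\diff u,\qquad D_h=\{u>0: h'(u)\text{ exists and is not }0\}.
\]
\item The \emph{activation function} $\Phi:\R\to\R_+$ is Borel and bounded on every half-line $(-\infty,x]$. There are $c_0,x_0>0$ such that $\Phi\ge c_0$ on $[-x_0,x_0]$. The growth rate of $\Phi$ is
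\[
\beta=\limsup_{x\to+\infty}\frac{\Phi(x)}{x}.
\]
\end{enumerate}
The condition $\alpha\beta<1$ is understood to include $\beta<+\infty$. When $h\ge0$, only the values of $\Phi$ on $\R_+$ matter, and every continuous $\Phi$ with $\Phi(0)>0$ is allowed.

\subsection*{Earlier Work}
The results closest to ours are the following.
\begin{itemize}
\item Hawkes and Oakes~\cite{HO} treat affine activation functions by a branching construction. Br\'emaud and Massouli\'e~\cite{BM} obtain existence and uniqueness when $\Phi$ is Lipschitz with a constant less than $1/\|h\|_1$, and also when $\Phi$ is bounded and Lipschitz and $|h|$ has a first moment. For compactly supported $h$, regeneration is available, see~\cite{BM,CGMT} and, for an exponential $\Phi$, \cite{BJKN}.
\item Karabash~\cite{Kar} proves uniqueness for non-decreasing $\Phi$. He allows jumps of $\Phi$ when $h$ is bounded and convex, has a first moment, and satisfies $\log|h'(t)|=o(t)$. He also states an existence result under the growth condition alone, by taking Ces\`aro limits. It is pointed out in~\cite{RV} that a continuity property needed to identify these limits is missing.
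\item The main theorem of Robert and Vignoud~\cite{RV} gives existence when $\alpha\beta<1$, $\Phi$ is continuous with $\Phi(0)>0$, and $h$ is continuous and non-increasing. Uniqueness under these hypotheses is left open there. For $h(t)=e^{-t/\alpha}$ the potential is a Markov process, and they prove existence and uniqueness for continuous $\Phi$ under the weaker condition $\alpha\beta_e<1$, where
\begin{equation}\label{betae}
\beta_e=\limsup_{x\to+\infty}\frac{1}{h(0)}\int_x^{x+h(0)}\frac{\Phi(u)}{u}\diff u\le\beta .
\end{equation}
\end{itemize}

\subsection*{Results}
We improve the main theorem of~\cite{RV} in three ways.

Theorem~\ref{ThExist} removes the regularity assumptions. If $\alpha\beta<1$ and $D_h$ has infinite Lebesgue measure, a stationary Hawkes process exists for every Borel $\Phi$, even one which is nowhere continuous. For continuous $\Phi$, integrability is the only requirement on $h$, so that the theorem of~\cite{RV} is a special case.

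Theorem~\ref{ThLog} weakens the growth condition to $\alpha\beta_e<1$ for every log-convex $h$ of class $C^2$. This covers the power laws $(1+t)^{-p}$ for all $p>1$, and it allows $\beta=+\infty$.

Theorem~\ref{ThUniq} adds uniqueness, under either growth condition and still for Borel $\Phi$, when $h$ is positive, of class $C^2$ on $[0,+\infty)$, and
\begin{equation}\label{Reg}
h'<0,\qquad \sup_{t\ge0}\frac{|h''(t)|}{|h'(t)|}<+\infty,\qquad \liminf_{t\to+\infty}\frac{t\,|h'(t)|}{h(t)}>\frac32 .
\end{equation}
Examples are the finite sums of decaying exponentials with positive coefficients, $\exp(-(1+t)^\gamma)$ for $0<\gamma\le1$, and $(1+t)^{-p}$ for $p>3/2$.

None of these three statements extends to all the memory functions allowed in~\cite{RV}. Theorem~\ref{ThCounter} gives a smooth non-increasing $h$, with $h(t)\le2^{-t^4}$, for which existence fails for a Borel $\Phi$ and uniqueness fails for a continuous $\Phi$. This answers the general uniqueness question of~\cite{RV} in the negative. Proposition~\ref{PropExpl} shows that $\beta$ cannot always be replaced by $\beta_e$. We do not claim that our conditions on $h$ are necessary. In particular, we do not treat uniqueness for non-monotone $h$, or for power laws with $p\le3/2$.

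\subsection*{Methods}
For existence, we take limits in the topology of local convergence used for Gibbs point processes by Georgii and Zessin~\cite{GZ}. We show that the laws of the potential give uniformly small mass to sets of small Lebesgue measure. This plays the part of Krylov's estimates for diffusions with measurable coefficients~\cite{Kry}. For chains on a finite alphabet, a related criterion is that the limit does not charge the discontinuities of the kernel~\cite{FGP}. Here the discontinuities of $\Phi$ may be the whole line.

For uniqueness, we give two processes the same value of the potential at their $n$th jumps, for every $n$. The function $\Phi$ then cancels in the ratio of their jump rates, and the differences between their jump times solve an averaging equation which does not involve $\Phi$. This is an asymptotic coupling in the sense of~\cite{HMS}. The exponent $3/2$ comes from a square-summability condition, as in Johansson and \"Oberg~\cite{JO}. The example of non-uniqueness adapts the hierarchical construction of Bramson and Kalikow~\cite{BK}.

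Section~\ref{SecDef} fixes the notations and Section~\ref{SecLim} proves the compactness result. Theorems~\ref{ThExist}, \ref{ThLog} and~\ref{ThUniq} are proved in Sections~\ref{SecExist}, \ref{SecLog} and~\ref{SecUniq}. Section~\ref{SecCounter} contains the counterexamples. The classical facts that we use are stated in Appendix~\ref{App}.

\section{Definitions and Notations}\label{SecDef}
\subsection{Point processes}
The Lebesgue measure of $B\subset\R$ is $|B|$. For a point measure $m$, $\theta_tm=m(t+\cdot)$ is $m$ seen from time $t$. A measurable functional of $m$ is \emph{local} if it depends only on the restriction of $m$ to some bounded interval. It need not be continuous. The integral of a functional $F$ under a law $Q$ is written $Q(F)$. We put
\[
\overline H(t)=\int_t^{+\infty}|h(u)|\diff u .
\]
The potential~\eqref{Pot} is set to $0$ when the integral is not absolutely convergent. For fixed $t$, this has probability zero if the mean measure of $\cN$ has a bounded density.

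\begin{definition}
A \emph{stationary Hawkes process} is a simple stationary point process $\cN$, with $\E\,\cN((0,1])<+\infty$, which has the stochastic intensity $(\Phi(X_t))$ for its own filtration. Uniqueness means uniqueness in law.
\end{definition}
Since $\Phi(0)>0$, such a process is almost surely non-null. It therefore has infinitely many points on both half-lines.

\subsection{The process started from a given past}
Let $\cP$ be a Poisson process of unit rate on $\R_+\times\R$. The second coordinate is time, and $(\cF_t)$ is the associated filtration. For a point measure $m$ on $\R_-$, we denote by $\cN_m$ the process equal to $m$ on $\R_-$ and such that
\begin{equation}\label{SDE}
\cN_m(\diff t)=\cP\big((0,\Phi(X_t(\cN_m))],\diff t\big),\qquad t>0 .
\end{equation}
In every case considered below, this equation is solved one point at a time, up to a possible explosion. The solution started from the null measure is $\Ne$. When it does not explode, its \emph{time averages} are the processes
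\begin{equation}\label{Ces}
\cN^n=\theta_{U_n}\Ne,\qquad n\ge1,
\end{equation}
where $U_n$ is uniform on $[0,n]$ and independent of $\cP$.

\section{Limits of Asymptotically Stationary Processes}\label{SecLim}
For $n\ge1$, let $\cN^n$ be a simple point process on $\R$, with law $Q_n$ and with a predictable stochastic intensity $(\lambda^n_t)$ for some filtration. We consider two conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The family $(\lambda^n_t,\ n\ge1,\ t\in\R)$ is uniformly integrable.
\item\label{C2} For every $t$, the total variation distance between the laws of $\theta_t\cN^n$ and $\cN^n$ tends to $0$, and $\E|\lambda^n_t-\Phi(X_t(\cN^n))|\to0$.
\end{enumerate}
The time averages~\eqref{Ces} always satisfy~\ref{C2}, with $\lambda^n_t=\Phi(X_t(\cN^n))\ind{t>-U_n}$.

\begin{proposition}\label{PropLim}
Under \ref{C1} and \ref{C2}, there is a stationary law $Q$ such that, along a subsequence, $Q_n(F)\to Q(F)$ for every bounded local $F$, and $\E\,\cN^n((0,1])$ converges to the mean intensity of $Q$.

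The limit $Q$ is the law of a stationary Hawkes process if $\Phi$ is continuous, or if $|\{h\ne0\}|<+\infty$, or if, with $D_L=D_h\cap(0,L)$,
\begin{equation}\label{Hit}
\lim_{L\to+\infty}\limsup_{n\to+\infty}\P\big(\cN^n(-D_L)=0\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega(K)=\sup_{n,t}\E(\lambda^n_t\ind{\lambda^n_t>K})$. Then $\omega(0)<+\infty$, and $\omega(K)\to0$ as $K\to+\infty$.

\step{1}{Comparison with a Poisson process.}
Fix $I=(a,b]$ and $\eps>0$, and let $\Pi_I$ be an independent Poisson process of unit rate on $I$. We claim that there is $M$ such that, for all $n$,
\begin{equation}\label{Dom}
\E F(\cN^n)\le\eps+M\,\E F\big(\cN^n|_{(-\infty,a]}+\Pi_I\big)
\end{equation}
whenever $F$ takes values in $[0,1]$ and depends only on the restriction to $(-\infty,b]$.

For an integer $K\ge1$, let $\cN^{n,K}(\diff t)=\ind{\lambda^n_t\le K}\cN^n(\diff t)$. Outside an event of probability at most $|I|(\omega(K)+\omega(0)/K)$, the processes $\cN^n$ and $\cN^{n,K}$ agree on $I$ and have at most $K$ points there. Choose $K$ so that this bound is less than $\eps$. Outside the exceptional event, $F(\cN^n)$ is at most
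\[
\sum_{j=0}^K\int_{a<s_1<\cdots<s_j\le b}F\Big(\cN^n|_{(-\infty,a]}+\sum_{i=1}^j\delta_{s_i}\Big)\prod_{i=1}^j\cN^{n,K}(\diff s_i).
\]
Take expectations and compensate the variables $s_j,s_{j-1},\ldots,s_1$ in this order. Each $\cN^{n,K}(\diff s_i)$ is thereby bounded by $K\diff s_i$. This gives~\eqref{Dom} with $M=K^Ke^{|I|}$.

\step{2}{Extraction of a limit.}
By~\eqref{Dom}, the laws of $\cN^n|_I$ have uniformly integrable densities with respect to the law of $\Pi_I$. The Dunford--Pettis theorem, a diagonal argument and Kolmogorov's extension theorem give a subsequence and a law $Q$ on simple point measures such that $Q_n(F)\to Q(F)$ for all bounded local $F$. We work along this subsequence. By~\ref{C2}, $Q$ is stationary.

The variables $\cN^n(I)$ are uniformly integrable, because $\cN^{n,K}(I)$ is bounded in $L^2$ and the remainder has mean at most $|I|\omega(K)$. Writing $\cN$ for the canonical process, we get
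\begin{equation}\label{CvCount}
Q_n(F\,\cN(I))\to Q(F\,\cN(I))
\end{equation}
for bounded local $F$. In particular the mean intensities converge, and that of $Q$ is at most $\omega(0)$.

\step{3}{Local approximation of functions of the potential.}
Call a bounded Borel function $\phi$ \emph{approximable} if, for every $\eps>0$, there is a bounded local $G$ with
\[
Q(|\phi(X_0)-G|)\le\eps\quad\text{and}\quad\limsup_nQ_n(|\phi(X_0)-G|)\le\eps .
\]
By~\ref{C2}, this implies $Q_n(F\phi(X_s))\to Q(F\phi(X_s))$ for every $s$ and every bounded local $F$.

Let $X^L$ be the contribution to $X_0$ of the points in $(-L,0)$. Under $Q$ and under each $Q_n$, the mean of $|X_0-X^L|$ is at most $\omega(0)\overline H(L)$, and that of $|X_0|$ is at most $\omega(0)\overline H(0)$. Hence every bounded continuous $\phi$ is approximable, with $G=\phi(X^L)$. In particular the laws of $X_0$ converge weakly.

If $|\{h\ne0\}|<+\infty$, the event $\{X_0\ne X^L\}$ has probability at most $\omega(0)|\{u\ge L:h(u)\ne0\}|$. Every bounded Borel $\phi$ is then approximable.

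Now assume~\eqref{Hit}. The set $D_h$ is a countable union of sets on which $h$ has a Lipschitz inverse. The image under $h$ of Lebesgue measure on $D_L$ is therefore a finite absolutely continuous measure. Given $\eps>0$, choose $L$ so that the upper limit in~\eqref{Hit} is less than $\eps$, and take $I=(-L,0]$. For $y\in\R$ and a Borel set $B$, Mecke's formula gives
\begin{align*}
\P\big(\Pi_I(-D_L)\ge1,\ y+X_0(\Pi_I)\in B\big)&\le\int_{D_L}\P\big(y+h(u)+X_0(\Pi_I)\in B\big)\diff u\\
&\le\sup_{z\in\R}|\{u\in D_L:h(u)+z\in B\}| .
\end{align*}
There is $\eta>0$ such that the last term is at most $\eps/M$ when $|B|\le\eta$. By~\eqref{Dom},
\[
|B|\le\eta\quad\Longrightarrow\quad\limsup_nQ_n(X_0\in B)\le3\eps .
\]
For open $B$, weak convergence gives $Q(X_0\in B)\le3\eps$ as well. By Lusin's theorem, a bounded Borel $\phi$ agrees, outside an open set of measure at most $\eta$, with a continuous function bounded by $\|\phi\|_\infty$. So $\phi$ is approximable.

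\step{4}{Identification of the intensity.}
In each of the three cases, $\Phi\wedge K$ is approximable for all $K$. Let $F$ be local, with values in $[0,1]$, and depend only on the restriction to $(-\infty,a]$. Then
\[
0\le Q_n\big(F\,\cN((a,b])\big)-\int_a^b\E\big(F(\cN^n)(\lambda^n_s\wedge K)\big)\diff s\le(b-a)\omega(K).
\]
Let $n\to+\infty$, using~\eqref{CvCount}, \ref{C2} and Step~3, and then let $K\to+\infty$. We obtain
\[
Q\big(F\,\cN((a,b])\big)=Q\Big(F\int_a^b\Phi(X_s)\diff s\Big).
\]
A monotone class argument removes the locality of $F$, so $Q$ has the required stochastic intensity.
\end{proof}

\section{The Existence Theorem}\label{SecExist}
\subsection{Upper and lower bounds}
Suppose that $\alpha\beta<1$. Choose $\nu,\beta_0>0$ such that $\alpha\beta_0<1$ and $\Phi(x)\le\nu+\beta_0x^+$ on $\R$. Let $\overline\cN$ be the stationary linear Hawkes process driven by $\cP$, with intensity
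\[
\overline\lambda_t=\nu+\beta_0\int_{(-\infty,t)}h^+(t-u)\,\overline\cN(\diff u),
\]
see~\ref{F3} in the appendix. The usual induction over the positive points of $\overline\cN$, as in~\cite{BM,Kar}, constructs $\Ne$ and gives
\begin{equation}\label{Upper}
\Ne\le\overline\cN\text{ as measures},\qquad\Phi(X_t(\Ne))\le\overline\lambda_t .
\end{equation}
We also need a stationary lower bound. Put
\[
R_t=\int_{(-\infty,t)}|h(t-u)|\,\overline\cN(\diff u),\qquad\underline\cN(\diff t)=\ind{R_t\le x_0}\cP((0,c_0],\diff t).
\]
Since $|X_t(\Ne)|\le R_t$, we have $\underline\cN\le\Ne$ on $(0,+\infty)$.

\begin{lemma}\label{LemHit}
If $B\subset\R_-$ is a Borel set with $|B|=+\infty$, then $\underline\cN(B)\ge1$ almost surely.
\end{lemma}
\begin{proof}
For large $L$, the points of $\overline\cN$ before $-L$ contribute at most $x_0$ to $R_0$ with positive probability. Given $\cF_{-L}$, the probability that $\overline\cN$ has no point in $(-L,0)$ is almost surely positive. So the mean intensity $\underline\lambda=c_0\P(R_0\le x_0)$ of $\underline\cN$ is positive.

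Let $A=\{\underline\cN(B)=0\}$, and choose $B_j\subset B\cap(-\infty,-j]$ with $|B_j|=1$. The variable $\underline\cN(B_j)$ is $\cF_{-j}$-measurable, has mean $\underline\lambda$, and is bounded by a Poisson variable of mean $c_0$. By the zero-one law, $\P(A\mid\cF_{-j})\to\P(A)$ in $L^2$. Therefore
\[
0=\E\big(\mathbf 1_A\,\underline\cN(B_j)\big)=\E\big(\P(A\mid\cF_{-j})\,\underline\cN(B_j)\big)\longrightarrow\underline\lambda\,\P(A).\qedhere
\]
\end{proof}

\subsection{Existence}
\begin{theorem}\label{ThExist}
If $\alpha\beta<1$, a stationary Hawkes process exists in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|D_h|=+\infty$, and $\Phi$ is only assumed to be Borel.
\item $|\{h\ne0\}|<+\infty$, and $\Phi$ is only assumed to be Borel.
\item $\Phi$ is continuous, and $h$ is only assumed to be integrable.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition~\ref{PropLim} to the time averages~\eqref{Ces}. Condition~\ref{C1} follows from~\eqref{Upper}, because $(\overline\lambda_t)$ is stationary and integrable. This settles (b) and (c). In case (a),
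\[
\P\big(\cN^n(-D_L)=0\big)\le\frac Ln+\P\big(\underline\cN(-D_L)=0\big),
\]
and Lemma~\ref{LemHit} with $B=-D_h$ gives~\eqref{Hit}.
\end{proof}
The constant $1$ cannot be increased. For $h\ge0$ and $\Phi(x)=\nu+\beta x$ on $\R_+$, the mean intensity $\lambda$ of a stationary process solves $\lambda=\nu+\alpha\beta\lambda$, which is impossible if $\alpha\beta\ge1$.

\section{The Case of Log-Convex Memory}\label{SecLog}
In this section $h$ is positive and of class $C^2$ on $[0,+\infty)$, and $\log h$ is convex. Since $h$ is integrable, $\mu=-h'/h$ is positive and non-increasing. Write $\mu_0=\mu(0)$. Replacing $h$ by $h/h(0)$ and $\Phi$ by $\Phi(h(0)\,\cdot)$ changes neither the process nor $\alpha\beta_e$, so we assume that $h(0)=1$.

When only $\alpha\beta_e<1$ is known, the comparison~\eqref{Upper} is not available. We use instead the fact that the potential decreases at a relative rate of about $1/\alpha$ or more, unless it is well below an average of its past values. This rests on a continuous version of a lemma of Kaluza~\cite{Kal}, whose short proof we include.

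\begin{lemma}\label{LemKal}
There is a continuous function $\pi\ge0$ on $\R_+$ such that $-h'=\mu_0h-\pi*h$ and $\|\pi\|_1=\mu_0-1/\alpha$.
\end{lemma}
\begin{proof}
Let $\varphi=h'+\mu_0h=(\mu_0-\mu)h$, and let $\pi$ be the continuous solution of the Volterra equation $\pi=\varphi'-\pi*h'$. As $\varphi(0)=0$, integration gives $\pi*h=\varphi$. Adding $\mu\,(\varphi-\pi*h)=0$ to the equation, we get
\[
\pi(t)=-\mu'(t)h(t)+\int_0^t\big(\mu(t-s)-\mu(t)\big)h(t-s)\pi(s)\diff s .
\]
The source term and the kernel are non-negative, so the Neumann series shows that $\pi\ge0$. Integrating $\pi*h=\varphi$ over $\R_+$ gives $\alpha\|\pi\|_1=\alpha\mu_0-1$.
\end{proof}

\begin{proposition}\label{PropMom}
If $\alpha\beta_e<1$, then $\Ne$ does not explode, and for every $q\ge1$,
\[
\sup_{t\ge0}\E\big(X_t(\Ne)^q\big)<+\infty .
\]
\end{proposition}
\begin{proof}
We first run the dynamics with $\Phi\mathbf 1_{[0,K]}$ in place of $\Phi$. No constant below depends on $K$. Let $X$ be the right-continuous version of the potential, with $X_t=0$ for $t\le0$. It is bounded by $K+1$. Put $Z=\pi*X/\|\pi\|_1$, or $Z=0$ if $\pi=0$. The jumps of $X$ have size $1$. By Lemma~\ref{LemKal}, $X$ decreases between jumps at speed
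\[
V_t=\mu_0X_t-\|\pi\|_1Z_t .
\]
The functions $e^{\mu_0t}X_t$ and $e^{\mu_0t}Z_t$ are non-decreasing, and the number of jumps in $(t-1,t]$ is at most $X_t/h(1)$.

\step{1}{A supermartingale.}
Fix $\kappa\in(\beta_e,1/\alpha)$. There are $d>0$, $b<1$ and $x_1\ge1$ such that the function
\[
G(x)=\int_1^x\Big(\frac{\Phi(u)}{\kappa u}+d\Big)\diff u
\]
satisfies $G(x+1)-G(x)\le b$ for $x\ge x_1$. It is a variant of the Lyapunov function used in~\cite{RV} for exponential memory. Choose $\eps>0$ with $e^{\eps b}-1\le\eps$, and $\eta\in(0,1/2)$ with
\[
\mu_0-\frac{1+\eta}{1-\eta}\|\pi\|_1\ge\kappa,\qquad b\eta\le\frac{d\kappa}{4}.
\]
For $R\ge2x_1$, call a time $s$ \emph{good} if $X_s\ge(1-\eta)R$ and $Z_s\le(1+\eta)R$. At a good time $V_s\ge\kappa X_s$. The drift of $e^{\eps G(X_s)}$, divided by $e^{\eps G(X_s)}$, is then at most
\[
-\eps\kappa X_s\Big(\frac{\Phi(X_s)}{\kappa X_s}+d\Big)+\Phi(X_s)(e^{\eps b}-1)\le-\frac{\eps d\kappa R}{2}.
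\]
The chain rule applies because $G$ is locally Lipschitz and, between jumps, $X$ is $C^1$ with a negative derivative. Hence, from any good stopping time $\sigma$, the process
\[
M^\sigma_s=\exp\Big(\eps\big(G(X_s)-G(X_\sigma)\big)+\frac{\eps d\kappa R}{2}(s-\sigma)\Big),\qquad s\ge\sigma,
\]
stopped when it leaves the good times, is a supermartingale started at $1$.

\step{2}{A tail inequality.}
Consider the event
\[
A=\Big\{R<X_t\le2R,\quad X_{t-1}\le(1+\eta)R,\quad\sup_{[t-1,t]}Z\le(1+\eta)R\Big\}.
\]
On $A$ there are two possibilities. If all of $[t-1,t]$ is good, then $G(X_{t-1})-G(X_t)\le b(\eta R+1)$, and so
\[
M^{t-1}_t\ge\exp(\eps d\kappa R/4-\eps).
\]
Otherwise, let $\sigma=\sup\{s\le t:X_s<(1-\eta)R\}$. This is one of the first $2R/h(1)$ jump times after $t-1$. The interval $[\sigma,t]$ is good and $X_\sigma\le(1-\eta)R+1$. For $R\ge1/\eta$, it follows that
\[
M^\sigma_t\ge\exp(\eps d(\eta R-1)).
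\]
Apply the maximal inequality from time $t-1$ and from each of these jump times, which are stopping times. This gives $\P(A)\le Ce^{-cR}$ with $c>0$ and $C$ independent of $t$ and $R$. After increasing $C$, we have for all $R>0$
\begin{equation}\label{Tail}
\P(R<X_t\le2R)\le Ce^{-cR}+\P\big(X_{t-1}>(1+\eta)R\big)+\P\Big(\sup_{[t-1,t]}Z>(1+\eta)R\Big).
\end{equation}

\step{3}{Moments.}
Let $m_q=\sup_t\E X_t^q$, which is finite. Jensen's inequality gives $\E Z_t^q\le m_q$. Fix an integer $J$ with $e^{\mu_0/J}<1+\eta$. Since
\[
\sup_{[t-1,t]}Z\le e^{\mu_0/J}\max_{0\le i<J}Z_{t-i/J},
\]
integrating~\eqref{Tail} against $qR^{q-1}\diff R$ yields
\[
(1-2^{-q})m_q\le C_q+\frac{1+Je^{q\mu_0/J}}{(1+\eta)^q}\,m_q .
\]
For all large $q$ this gives $m_q\le2C_q$, whatever the value of $K$.

The truncated process coincides with $\Ne$ until its potential exceeds $K$. The probability that this happens by time $t$ is at most $\P(X_t>Ke^{-\mu_0t})$, which tends to $0$ as $K\to+\infty$. Thus $\Ne$ does not explode, and the moment bounds pass to $\Ne$ by Fatou's lemma.
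\end{proof}

\begin{theorem}\label{ThLog}
If $h$ is positive, log-convex and of class $C^2$ on $[0,+\infty)$, and if $\alpha\beta_e<1$, then a stationary Hawkes process exists.
\end{theorem}
\begin{proof}
We check~\ref{C1} and~\eqref{Hit} for the time averages~\eqref{Ces}. Let $X$ be the potential of $\Ne$, and $R_K=\inf\{x\ge0:\Phi(x)>K\}$. Since $\Phi$ is locally bounded, $R_K\to+\infty$. Counting the points of $(t,t+1]$ at which the intensity exceeds $K$, we find for $t\ge0$
\[
\E\int_t^{t+1}\Phi(X_s)\ind{\Phi(X_s)>K}\diff s\le\frac1{h(1)}\E\big(X_{t+1}\ind{X_{t+1}\ge e^{-\mu_0}R_K}\big).
\]
By Proposition~\ref{PropMom} this tends to $0$ uniformly in $t$, which proves~\ref{C1}.

Let $t>2L$. If the points up to time $t-2L$ contribute at most $x_0$ to $X_{t-L}$, the intensity is at least $c_0$ on $(t-L,t)$ as long as no new point has occurred. Markov's inequality then gives
\[
\P\big(\Ne((t-2L,t))=0\big)\le C\sum_{i\ge0}h(L+i)+e^{-c_0L}.
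\]
As $D_h=(0,+\infty)$, this proves~\eqref{Hit}.
\end{proof}

\section{Uniqueness}\label{SecUniq}
In this section $h$ is positive, of class $C^2$ on $[0,+\infty)$, and satisfies~\eqref{Reg}. Put $k=-h'$ and $r=\sup|k'|/k$. Fix $p\in(3/2,2)$ smaller than the lower limit in~\eqref{Reg}. The function $(1+t)^ph(t)$ is eventually decreasing, so that
\begin{equation}\label{h1}
h(t)\le C\Big(\frac{1+s}{1+t}\Big)^ph(s)\quad\text{for }s\le t,\qquad\overline H(t)\le C(1+t)h(t).
\end{equation}
From~\eqref{Reg} we also have
\begin{equation}\label{h2}
k(t)\le e^{r|t-s|}k(s),\qquad k(t)\le rh(t),\qquad h(t)\le C(1+t)k(t).
\end{equation}
We write $u_n\le n^{\gamma+o(1)}$ when $u_n=O(n^{\gamma+\eta})$ for every $\eta>0$.

\subsection{The sequence of levels}
Call a point measure $m$ on $\R_-$ \emph{admissible} if $m([-u,0])=O(1+u)$ and if the function $g(t)=\int h(t-u)\,m(\diff u)$ satisfies $g(0)=h(0)$. We compare $\cN_m$, for an admissible $m$, with $\cN_{\delta_0}$. Put $f=g-h$. Since $g(t)=\int_0^{+\infty}k(t+u)m([-u,0])\diff u$ and $|g'|\le rg$, we have
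\begin{equation}\label{fbound}
g(t)+|f(t)|+|f'(t)|\le C(1+t)h(t).
\end{equation}

The \emph{level} $Y_n$ of the $n$th positive point is the value of the potential just before it. With $Y_0=0$, the levels of either process satisfy
\begin{equation}\label{Lev}
0<Y_n<Y_{n-1}+h(0),\qquad n\ge1 .
\end{equation}
In the absence of new points the potential decreases strictly to $0$. Therefore any sequence satisfying~\eqref{Lev} determines increasing sequences of times, $(T_n)$ for the past $\delta_0$ and $(T'_n)$ for the past $m$, by $T_0=T_0'=0$ and
\begin{equation}\label{Same}
\sum_{j=0}^{n-1}h(T_n-T_j)=Y_n=f(T'_n)+\sum_{j=0}^{n-1}h(T'_n-T'_j).
\end{equation}
Set $\tau_n=T_n-T_{n-1}$ and $\tau'_n=T'_n-T'_{n-1}$. The two potentials reach the level $Y_n$ with the speeds
\[
v_n=\sum_{j=0}^{n-1}k(T_n-T_j),\qquad v'_n=-f'(T'_n)+\sum_{j=0}^{n-1}k(T'_n-T'_j).
\]
We write $v_n(y)$ and $v'_n(y)$ for these speeds when $Y_n$ is replaced by $y$ and the earlier levels are unchanged.

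Let $\mathbf P$ and $\mathbf P_m$ be the laws of the levels of $\cN_{\delta_0}$ and $\cN_m$. By~\ref{F1} and a change of variables, the conditional density of $Y_n$ under $\mathbf P$, given the earlier levels, is
\begin{equation}\label{Dens}
\frac{\Phi(y)}{v_n(y)}\exp\Big(-\int_y^{Y_{n-1}+h(0)}\frac{\Phi(z)}{v_n(z)}\diff z\Big),\qquad0<y<Y_{n-1}+h(0).
\end{equation}
Under $\mathbf P_m$, the same formula holds with $v_n'$ in place of $v_n$. So the rate $\Phi/v_n$ is multiplied by $\rho_n(y)=v_n(y)/v'_n(y)$, which does not involve $\Phi$.

\begin{definition}
A sequence of levels is \emph{tempered} if $Y_n+\tau_n\le n^{o(1)}$.
\end{definition}

\begin{lemma}\label{LemTemp}
If $\sup_t\E\big(\Ne((t,t+1])^q\big)<+\infty$ for every $q$, then $\mathbf P$-almost every sequence is tempered.
\end{lemma}
\begin{proof}
Seen from its first point, $\Ne$ has the law of $\cN_{\delta_0}$. Fix $\eta>0$. By the Borel--Cantelli lemma, a unit interval contains at most $C(1+T_n)^\eta$ of the points $T_0,\ldots,T_n$, with a random constant $C$. By~\eqref{h1}, for $0<s\le\tau_{n+1}$,
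\[
X_{T_n+s}\le C(1+T_n)^\eta\big(h(s)+\overline H(s)\big)\le C(1+T_n)^\eta(1+s)^{-1/2}.
\]
Once the potential is below $x_0$, the intensity is at least $c_0$. The integrals $E_{n+1}$ of the intensity over $(T_n,T_{n+1}]$ are standard exponential variables, so $E_n=O(\log n)$ almost surely. Hence
\[
Y_{n+1}\le C(1+T_n)^\eta,\qquad\tau_{n+1}\le C(1+T_n)^{2\eta}+C\log(n+2).
\]
Summing the second bound with $\eta=1/4$ gives $T_n=O(n^2)$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{A deterministic estimate}
The next proposition says that the levels alone determine the late inter-arrival times, up to a square-summable error.

\begin{proposition}\label{PropDet}
For every admissible $m$ and every tempered sequence of levels,
\[
|\tau'_n-\tau_n|+\sup_{Y_n\le y<Y_{n-1}+h(0)}|\log\rho_n(y)|\le n^{1-p+o(1)} .
\]
\end{proposition}
\begin{proof}
Constants may depend on $h$, $m$ and the sequence of levels, but not on $y$ or on the indices.

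\step{1}{Spacing of the points.}
Let $w_n$ be the smallest integer larger than $1+(h(0)+\max_{j\le n}Y_j)/h(1)$. For $w_n\le j\le n$ we have $T_j-T_{j-w_n}\ge1$, since otherwise $Y_j\ge(w_n-1)h(1)$. The same holds for $T'$. Using~\eqref{Same}, \eqref{h1} and~\eqref{fbound}, we obtain
\[
h(\tau_n)\le Y_n\le g(\tau'_n)+w_n\big(h(\tau'_n)+\overline H(\tau'_n)\big)\le Cw_n(1+\tau'_n)h(\tau'_n).
\]
If $\tau_n'\ge\tau_n$, this and~\eqref{h1} give $(1+\tau'_n)^{p-1}\le Cw_n(1+\tau_n)^p$. Thus $\tau_n'\le n^{o(1)}$.

Let $W_n$ be the smallest integer which is at least $w_n$ and at least all $\tau_j,\tau'_j$ with $j\le n$. Then $W_n\le n^{o(1)}$. Fix $n$ and write $W=W_n$. For $\theta\in[0,1]$, the times $T^\theta_j=(1-\theta)T_j+\theta T'_j$ satisfy
\begin{equation}\label{Spa}
T^\theta_j-T^\theta_{j-1}\le W\quad(1\le j\le n),\qquad T^\theta_j-T^\theta_{j-W}\ge1\quad(W\le j\le n).
\end{equation}
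Replacing $Y_n$ by $y\in[Y_n,Y_{n-1}+h(0))$ shortens $\tau_n$ and $\tau'_n$. By the choice of $w_n$, it preserves~\eqref{Spa}. All the estimates below are therefore uniform in this replacement.

\step{2}{Bounds on the weights.}
Let $0\le j<i\le n$. By~\eqref{Spa}, a half-open unit interval contains at most $W$ of the times $T^\theta_l$, and
\[
(i-j)/W\le1+T^\theta_i-T^\theta_j\le2W(i-j).
\]
The first inequality of~\eqref{h2} gives $\sum_{l\le j}k(T^\theta_i-T^\theta_l)\le e^rWh(T^\theta_i-T^\theta_j)$. With~\eqref{h1}, \eqref{h2} and $p<2$, we deduce
\begin{align}
\sum_{l\le j}k(T^\theta_i-T^\theta_l)&\le CW^2(i-j)\,k(T^\theta_i-T^\theta_j),\label{E1}\\
\sum_{l\le j}k(T^\theta_i-T^\theta_l)&\le CW^6(i-j)^{-p}\,k(T^\theta_i-T^\theta_{i-1}).\label{E2}
\end{align}
For all but finitely many $i$ we have $T'_i\ge i/W_i-1\ge W_i\ge T^\theta_i-T^\theta_{i-1}$. Relations~\eqref{fbound}, \eqref{h1} and~\eqref{h2} then give
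\begin{equation}\label{E3}
|f(T'_i)|+|f'(T'_i)|\le CW^4\,i^{1-p}\,k(T^\theta_i-T^\theta_{i-1}).
\end{equation}
The finitely many other indices are covered by increasing $C$.

\step{3}{An averaging equation.}
Put $\xi_i=T'_i-T_i$ and $a_{ij}=\int_0^1k(T^\theta_i-T^\theta_j)\diff\theta$. Relation~\eqref{Same} is exactly
\[
\sum_{j<i}a_{ij}(\xi_i-\xi_j)=f(T'_i),\qquad\xi_0=0 .
\]
Let $a_i=\sum_{j<i}a_{ij}$ and $F_i=f(T_i')/a_i$. Consider the decreasing Markov chain on $\{0,\ldots,n\}$ which jumps from $i$ to $j<i$ with probability $a_{ij}/a_i$ and stops at $0$. Then $\xi_i$ is the expected sum of the $F_l$ over the sites $l\ge1$ visited by the chain started at $i$. By~\eqref{E3}, $|F_l|\le CW^4l^{1-p}$.

By~\eqref{E2}, a jump has length at least $l$ with probability at most $CW^6l^{-p}$. Its moment of order $3/2$ is thus at most $B=CW^6$, where we take $B\ge1$.

We claim that the chain started above a site $j$ visits $j$ with probability at least $\eps=W^{-14}/C$. The probability that it enters $\{0,\ldots,j\}$ from a site larger than $j+K$ is at most $CW^6\sum_{l>K}l^{-p}$. This is less than $1/2$ for a suitable $K\le CW^{12}$. Given that it enters from a site $i\le j+K$, it lands on $j$ with probability $a_{ij}/\sum_{l\le j}a_{il}$. By~\eqref{E1} this is at least $1/(CW^2K)$, which proves the claim.

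\step{4}{Coalescence.}
Start two copies of the chain at $n$ and $n-1$, and move them in rounds. In each round, the higher copy runs until it is at or below the other one. Once they meet, they move together. Let $G_1=1$, and let $G_{l+1}$ be the distance between them after round $l$. They meet at the site $n-S$, where $S=\sum_{l\ge1}G_l$.

By Step~3, $\P(G_l>0)\le(1-\eps)^{l-1}$. Round $l$ has at most $G_l$ jumps, and $G_{l+1}$ is at most the length of the last one. The conditional mean of $G_{l+1}^{3/2}$ given the earlier rounds is therefore at most $BG_l$. The inequalities of Jensen and H\"older give
\[
\E G_{l+1}\le B^{2/3}(\E G_l)^{2/3}\,\P(G_l>0)^{1/3}.
\]
By induction $\E G_l\le B^2$, and then $\E G_{l+1}\le B^2(1-\eps)^{(l-1)/3}$. So $\E S\le CB^2/\eps\le CW^{26}$. The two copies visit the same sites from $n-S$ downwards. Hence
\begin{multline}\label{Dtau}
|\tau'_n-\tau_n|=|\xi_n-\xi_{n-1}|\le\sum_{i=1}^n|F_i|\,\P(S\ge n-i+1)\\
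\le CW^{30}\sum_{i=1}^n\frac{i^{1-p}}{n-i+1}\le CW^{30}n^{1-p}\log(n+1).
\end{multline}

\step{5}{The speeds.}
Let $v^\theta=\sum_{j<n}k(T^\theta_n-T^\theta_j)$. Using $|k'|\le rk$ and~\eqref{E2}, we get
\[
\Big|\frac{\diff v^\theta}{\diff\theta}\Big|\le r\sum_{i=1}^n|\tau'_i-\tau_i|\sum_{j\le i-1}k(T^\theta_n-T^\theta_j)\le CW^6v^\theta\sum_{i=1}^n\frac{|\tau'_i-\tau_i|}{(n-i+1)^p}.
\]
By~\eqref{Dtau}, applied to each index $i\le n$, it follows that $|\log(v^1/v^0)|\le n^{1-p+o(1)}$. Finally $v_n=v^0$ and $v'_n=v^1-f'(T_n')$, while $|f'(T'_n)|\le CW^4n^{1-p}v^1$ by~\eqref{E3}. This gives the bound on $\log\rho_n$ for large $n$. For each of the remaining $n$, the supremum is finite because the speeds are continuous and positive on $[Y_n,Y_{n-1}+h(0)]$.
\end{proof}

\subsection{Absolute continuity and uniqueness}
\begin{proposition}\label{PropAC}
If $\mathbf P$-almost every sequence is tempered, then $\mathbf P\ll\mathbf P_m$ for every admissible $m$.
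\end{proposition}
\begin{proof}
Fix $\gamma\in(1/2,p-1)$. For an integer $K\ge1$, let $\rho^K_n$ be $\rho_n$ truncated to the interval $[\exp(-Kn^{-\gamma}),\exp(Kn^{-\gamma})]$. Let $\mathbf P^K$ be the law defined by~\eqref{Dens} with the rate $\rho_n^K\Phi/v_n$ in place of $\Phi/v_n$. Given the earlier levels, the relative entropy of the law of $Y_n$ under $\mathbf P$ with respect to its law under $\mathbf P^K$ is the conditional $\mathbf P$-mean of
\[
\rho^K_n(Y_n)-1-\log\rho^K_n(Y_n)\le C_Kn^{-2\gamma}.
\]
These bounds are summable. So $\mathbf P$ has finite relative entropy with respect to $\mathbf P^K$, and $\mathbf P\ll\mathbf P^K$.

Let $A_{K,n}$ be the event that $\rho^K_i=\rho_i$ on $[Y_i,Y_{i-1}+h(0))$ for all $i\le n$. It depends only on $(Y_1,\ldots,Y_n)$, and the densities of this vector under $\mathbf P^K$ and $\mathbf P_m$ agree on it. Therefore $\mathbf P^K$ and $\mathbf P_m$ have the same restriction to $A_K=\bigcap_nA_{K,n}$. If $\mathbf P_m(A)=0$, then $\mathbf P(A\cap A_K)=0$ for all $K$. By Proposition~\ref{PropDet}, $\mathbf P(\bigcup_KA_K)=1$, so $\mathbf P(A)=0$.
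\end{proof}

\begin{theorem}\label{ThUniq}
Let $h$ be a positive $C^2$ function on $[0,+\infty)$ satisfying~\eqref{Reg}. Suppose that $\alpha\beta<1$, or that $h$ is log-convex and $\alpha\beta_e<1$. Then there is exactly one stationary Hawkes process.

Moreover, if $(\tau_n)$ are the inter-arrival times of $\Ne$ and $F$ is bounded and Lipschitz on $\R_+^d$, then
\begin{equation}\label{Erg}
\frac1n\sum_{i=0}^{n-1}F(\tau_{i+1},\ldots,\tau_{i+d})
\end{equation}
converges almost surely to the mean of $F$ under the Palm measure of this process.
\end{theorem}
\begin{proof}
Existence follows from Theorem~\ref{ThExist}(a) or Theorem~\ref{ThLog}. The hypothesis of Lemma~\ref{LemTemp} holds by~\eqref{Upper} and~\ref{F3} in the first case, and by Proposition~\ref{PropMom} in the second.

Let $\cN$ be any stationary Hawkes process, with points $\cdots<t_0\le0<t_1<\cdots$. By~\ref{F4}, the averages~\eqref{Erg} formed with its inter-arrival times converge almost surely to a limit $\ell_F$ which is a function of $\cN|_{\R_-}$.

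Just after $t_1$, the potential exceeds $h(0)$. Let $\sigma>t_1$ be the time at which the contribution of the points up to $t_1$ has decreased to $h(0)$. Put $m=\theta_\sigma(\cN|_{(-\infty,t_1]})$. By the ergodic theorem, $m$ is almost surely admissible. Given the past up to $t_1$, the event $\{t_2>\sigma\}$ has positive probability, because $\Phi$ is locally bounded. Given this event as well, $\theta_\sigma\cN$ has the law of $\cN_m$, by~\ref{F1}.

It follows that, for almost every past, the averages~\eqref{Erg} formed with $(\tau'_n)$ converge $\mathbf P_m$-almost surely to the number $\ell_F$ determined by that past. By Proposition~\ref{PropAC}, they do so $\mathbf P$-almost surely. By Proposition~\ref{PropDet}, $\tau_n'-\tau_n\to0$ under $\mathbf P$. Hence the averages formed with $(\tau_n)$ converge $\mathbf P$-almost surely to $\ell_F$.

The law of $(\tau_n)$ under $\mathbf P$ is that of the inter-arrival times of $\Ne$. It depends neither on the past chosen nor on $\cN$. So $\ell_F$ is almost surely equal to a constant, the same for all stationary Hawkes processes. By~\ref{F4}, this constant is the Palm mean of $F$. Since $d$ and $F$ are arbitrary, the Palm measure of $\cN$ is determined, and so is its law.
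\end{proof}

\section{Counterexamples}\label{SecCounter}
\subsection{A memory function which records the past}
Let
\[
D=\bigcup_{j\ge1}\big(\sqrt j-2^{-j}/30,\ \sqrt j\big),\qquad\text{so that } |D|=1/30 .
\]
Let $h$ be a non-increasing $C^\infty$ function equal to $2^{-j^2}$ on $[\sqrt{j-1},\sqrt j)\setminus D$ for every $j\ge1$. Then $0<h(t)\le2^{-t^4}$ and $D_h\subset D$. This function satisfies all the assumptions of~\cite{RV}.

\begin{theorem}\label{ThCounter}
For this memory function:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a Borel function $\Phi:\R\to[1,2]$ with no stationary Hawkes process;
\item there is a continuous function $\Phi:\R\to[1,2]$ with two stationary Hawkes processes, whose mean intensities are at least $1.9$ and at most $1.1$.
\end{enumerate}
\end{theorem}
In both cases $\beta=0$. By rescaling time in (a), no finite lower bound on $|D_h|$ can replace the condition of Theorem~\ref{ThExist}(a).

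The proof uses the fact that the remote past can usually be read from the digits of the potential. Let $\cN$ be a stationary process with stochastic intensity at most $2$. By~\ref{F2}, it is contained in a Poisson process of rate $2$. Put
\[
\Gamma_t=\{\cN(t-D)=0\},\qquad n_j=\cN\big((-\sqrt j,-\sqrt{j-1}\,]\big),\qquad\Omega_J=\bigcap_{j\ge J}\{n_j\le j\}.
\]
Then $\P(\Gamma_t^c)\le1/15$, and $\P(\Omega_J)\to1$ uniformly over such processes. For $x\in\R$, let $d_j(x)$ be the residue modulo $2^{2j-1}$ of $\lfloor2^{j^2}x+1/2\rfloor$.

On $\Gamma_0$ we have almost surely $X_0=\sum_in_i2^{-i^2}$. On $\Gamma_0\cap\Omega_J$, for $j\ge J\ge2$, the terms $i<j$ contribute a multiple of $2^{2j-1}$ to $2^{j^2}X_0$. The terms $i>j$ contribute at most $\sum_{i>j}i2^{j^2-i^2}\le1/4$. Hence
\begin{equation}\label{Digit}
d_j(X_0)=n_j\quad\text{and}\quad\operatorname{dist}(2^{j^2}X_0,\Z)\le\frac14\qquad\text{on }\Gamma_0\cap\Omega_J,\text{ for }j\ge J\ge2 .
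\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThCounter}(a)]
Set $\Phi(x)=2$ if $\limsup_JJ^{-1/2}\sum_{j\le J}d_j(x)\le3/2$, and $\Phi(x)=1$ otherwise. Suppose that $\cN$ is a stationary Hawkes process, and let $\Lambda=\lim_{t\to+\infty}\cN((-t,0])/t$. By~\eqref{Digit}, almost surely on $\Gamma_0$, $\Phi(X_0)$ equals $2$ if $\Lambda\le3/2$ and $1$ otherwise.

Let $A$ be one of the events $\{\Lambda\le3/2\}$ and $\{\Lambda>3/2\}$. It is invariant, and it is measurable with respect to the past before any given time. The ergodic theorem and the definition of the intensity give
\[
\E(\Lambda\mathbf 1_A)=\E\big(\cN((0,1])\mathbf 1_A\big)=\E\big(\Phi(X_0)\mathbf 1_A\big),\qquad\P(A\cap\Gamma_0^c)\le2|D|\,\P(A)=\frac{\P(A)}{15}.
\]
For the first event we get $\E(\Lambda\mathbf 1_A)\ge(2-1/15)\P(A)$, and for the second $\E(\Lambda\mathbf 1_A)\le(1+1/15)\P(A)$. Both events must then be null, which is absurd.
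\end{proof}

For (b), we need continuous functions of the potential which detect a small bias of the intensity in the remote past.

\begin{lemma}\label{LemDec}
Let $\Psi:\R\to[1,2]$ be continuous, and let $w,\eta>0$. There are a bounded interval $I$ and a continuous function $\phi:\R\to[-1,1]$ with the following property. For every stationary process with stochastic intensity $\lambda\le2$, with probability at least $1-\eta$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the set of $s\in I$ for which $\Gamma_s$ fails has measure at most $|I|/10$;
\item if $\Gamma_0$ holds and $B=|I|^{-1}\int_I(\lambda_s-\Psi(X_s))\diff s$ satisfies $|B|\ge w$, then $\phi(X_0)$ is the sign of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $I=(-u-\ell,-u]$, where $u>\ell$ is an integer. For a point measure $m$, put
\[
S(m)=\frac1\ell\Big(m(I)-\int_I\Psi(X_s(m))\diff s\Big).
\]
The martingale term $S(\cN)-B$ has second moment at most $2/\ell$. By the ergodic theorem for the dominating Poisson process, (i) holds with probability tending to $1$ as $\ell\to+\infty$. So we can fix $\ell$, independently of $u$ and $\cN$, such that (i) and $|S(\cN)-B|<w/2$ hold with probability at least $1-\eta/2$.

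Let $\mathcal J=\{j:u^2<j\le4u^2\}$ and $\widehat\cN=\sum_{j\in\mathcal J}n_j\delta_{-\sqrt j}$. This measure is obtained by keeping the points in $(-2u,-u]$ and moving each of them to the left by at most $1/u$. Extended by $0$ to negative times, $h$ has total variation $2h(0)$. Thus, for $s\in I$,
\[
\E|X_s(\cN)-X_s(\widehat\cN)|\le\frac{4h(0)}u+2\overline H(u-\ell),\qquad\E|\cN(I)-\widehat\cN(I)|\le\frac2u .
\]
Also $\E X_s(\cN)\le2\alpha$, and $\Psi$ is bounded and continuous. Hence $S(\widehat\cN)-S(\cN)\to0$ in probability as $u\to+\infty$, uniformly in $\cN$. Fix $u\ge2$ so that $|S(\widehat\cN)-S(\cN)|<w/2$ and $\Omega_{u^2}$ hold with probability at least $1-\eta/2$.

The digits $d_j$, $j\in\mathcal J$, are locally constant on the closed set
\[
\{x:\operatorname{dist}(2^{j^2}x,\Z)\le1/4\text{ for all }j\in\mathcal J\}.
\]
On this set, define $\phi(x)$ as the sign of $S(\sum_{j\in\mathcal J}d_j(x)\delta_{-\sqrt j})$. Extend $\phi$ to a continuous function from $\R$ to $[-1,1]$. Property (ii) follows from~\eqref{Digit}.
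\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCounter}(b)]
Let $w_i=\frac12(9/10)^{i-1}$ and $q_i=w_i/10$, so that $\sum_{l\ge i}q_l=w_i$. We construct continuous functions $\phi_i$ by induction. Put
\[
\Psi_i=\frac32+\sum_{1\le l<i}q_l\phi_l,
\]
and let $I_i$ and $\phi_i$ be given by Lemma~\ref{LemDec} for $\Psi_i$, $w=w_i/3$ and $\eta=100^{-i}$. The function $\Phi=3/2+\sum_{l\ge1}q_l\phi_l$ is continuous with values in $[1,2]$. So are the functions $\Phi_n^\pm=\Psi_{n+1}\pm w_{n+1}$, which converge uniformly to $\Phi$.

By Theorem~\ref{ThExist}(c), there is a stationary Hawkes process $\cN^n$ for $\Phi^+_n$. For this process and $i\le n$, let $b_i=\P(\Gamma_0,\ \phi_i(X_0)\ne1)$. Its intensity $\lambda$ satisfies
\[
\lambda_s-\Psi_i(X_s)\ge w_i\Big(\frac8{10}-2\cdot\mathbf 1_{\Gamma_s^c}-2\sum_{l=i+1}^n\ind{\Gamma_s,\ \phi_l(X_s)\ne1}\Big).
\]
By Markov's inequality, the average over $I_i$ of the last sum exceeds $1/10$ with probability at most $10\sum_{l=i+1}^nb_l$. Suppose that it does not, and that (i) and (ii) of Lemma~\ref{LemDec} hold. Then $B\ge0.4\,w_i$, so $\phi_i(X_0)=1$ on $\Gamma_0$. Consequently
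\[
b_i\le100^{-i}+10\sum_{l=i+1}^nb_l .
\]
Downward induction from $i=n$ gives $b_i\le2\cdot100^{-i}$. Therefore $\P(\phi_i(X_0)\ne1)\le1/15+2/100<1/10$, and the mean intensity of $\cN^n$ is at least $3/2+0.8\,w_1=1.9$.

The sequence $(\cN^n)$ satisfies~\ref{C1} and~\ref{C2} for $\Phi$. Proposition~\ref{PropLim} gives a stationary Hawkes process for $\Phi$ with mean intensity at least $1.9$. The same argument for $\Phi_n^-$, with the signs reversed, gives one with mean intensity at most $1.1$.
\end{proof}

\subsection{The averaged growth condition}
\begin{proposition}\label{PropExpl}
For $h(t)=\min(1,e^{1-t})$, there is a continuous function $\Phi\ge1$ with $\beta_e=0$ and no stationary Hawkes process.
\end{proposition}
\begin{proof}
For $n\ge0$, let $J_n=(1/2+2^{-n-2},1/2+2^{-n-1})$. Let $\psi_n\ge0$ be continuous, supported in $n+J_n$, with integral $\sqrt{n+1}$. The function $\Phi=1+\sum_n\psi_n$ has $\beta_e=0$.

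Suppose that $\cN$ is a stationary Hawkes process, with first positive point $t_1$. Let $\sigma>t_1+1$ be the time at which the contribution of the points up to $t_1$ has decreased to $1$. With positive probability there is no point in $(t_1,\sigma]$. On this event,
\[
X_{\sigma+s}=e^{-s}+\cN((\sigma,\sigma+s)),\qquad0<s<\log2 .
\]
Let $I_n=\{\sigma+s:e^{-s}\in J_n\}$. Suppose that exactly $n$ points have occurred between $\sigma$ and the start of $I_n$. Then a point occurs in $I_n$ with probability at least $1-e^{-\sqrt{n+1}}$. After this point the potential lies in $n+1+J_n$, where $\Phi=1$. So each $I_n$ contains exactly one point with conditional probability at least
\[
\prod_{n\ge0}\big(1-e^{-\sqrt{n+1}}\big)e^{-|I_n|}>0 .
\]
This contradicts the local finiteness of $\cN$.
\end{proof}
This function $\Phi$ has $\beta=+\infty$. With the memory function $(1+t)^{-2}$ instead, it has exactly one stationary Hawkes process, by Theorem~\ref{ThUniq}.

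\appendix
\section{Classical Facts on Point Processes}\label{App}
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} Suppose that the stochastic intensity of a simple point process is a given functional of its past. Given the past up to a finite stopping time $\sigma$, the probability of no point in $(\sigma,\sigma+t]$ is $\exp(-\int_\sigma^{\sigma+t}\lambda^0_s\diff s)$, where $\lambda^0$ is the intensity computed with no new point. This determines the conditional law of all later points. If there are almost surely infinitely many later points, the integrals of the intensity between them are independent standard exponential variables. See~\cite{Jac} and~\cite[Chapter~14]{DVJ}.

\item\label{F2} On an enlarged probability space, a point process with stochastic intensity at most $K$ is contained in a Poisson process of rate $K$. This follows from the Poisson embedding, see~\cite{BM}.

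\item\label{F3} If $\nu>0$ and $\beta_0\|h^+\|_1<1$, the Picard scheme in the proof of~\cite[Theorem~1]{BM} gives a stationary linear Hawkes process driven by $\cP$. It is adapted to $(\cF_t)$ and commutes with the time shifts of $\cP$. By~\cite{HO}, it is a Poisson cluster process whose cluster size is the total progeny of a subcritical Galton--Watson process with Poisson offspring. The number of its points in a bounded interval therefore has moments of all orders.

\item\label{F4} Let a simple stationary point process have finite mean intensity and be almost surely non-null. Its law is determined by its Palm measure, under which the inter-arrival times form a stationary sequence. The law and the Palm measure have the same translation-invariant null sets. By Birkhoff's theorem, the forward and backward averages of a bounded function of finitely many consecutive inter-arrival times converge almost surely to the same limit, under both measures. The Palm mean of this limit is the Palm mean of the function. See~\cite[Chapter~13]{DVJ}.
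\end{enumerate}

\end{document}
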